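# Representable relation algebras have no finite-variable axiomatisation of bounded quantifier alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egrot and Hirsch proved that the class RRA of representable relation algebras has no first-order axiomatisation of bounded quantifier depth. We prove that it has no axiomatisation in which both the number of variables and the number of quantifier alternations are bounded, whatever the quantifier depth. This remains true if infinite conjunctions and disjunctions are allowed, and it remains true relative to each of the varieties $\mathrm{RA}_n$.

## 1. Introduction

The main known limits on axiomatising RRA are the following.

- It is not finitely axiomatisable (Monk [10]).
- It has no equational axiomatisation with finitely many variables (Jónsson [8]), even relative to the weakly representable algebras (Alm, Hirsch and Maddux [1]).
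- Every axiomatisation contains infinitely many non-canonical sentences (Hodkinson and Venema [7]).
- It has no first-order axiomatisation of bounded quantifier depth (Egrot and Hirsch [2]).

Hirsch and Hodkinson [6, p. 625] ask whether RRA has a first-order axiomatisation with finitely many, reusable, variables; see also [3, 4]. To my knowledge, [2] and [8] are the strongest partial answers. Neither handles unbounded reuse of variables. Indeed, as noted in [2], the algebras used there are distinguished by an existential sentence with two variables.

Consider formulas in negation normal form, allowing conjunctions and disjunctions of arbitrary sets of formulas. Let $L^k_r$ consist of those that use at most $k$ variables and in which the quantifiers along each branch of the syntax tree form at most $r$ blocks of like quantifiers. The blocks may be arbitrarily long.

Let $\mathrm{RA}_n$, for $n\ge4$, be Maddux's variety of subalgebras of complete atomic relation algebras with an $n$-dimensional relational basis ([9], [6, Chapter 12]).

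**Theorem 1.** *For all $k,r\ge1$ and $n\ge4$, there are $\mathfrak A\in\mathrm{RRA}$ and $\mathfrak B\in\mathrm{RA}_n\setminus\mathrm{RRA}$ satisfying the same sentences of $L^k_r$.*

**Corollary 2.** *Every axiomatisation of RRA, even relative to $\mathrm{RA}_n$, uses unboundedly many variables or unboundedly many quantifier alternations.*

A sentence of quantifier depth $q$ lies in $L^q_q$ after renaming variables, and an equation in $k$ variables lies in $L^k_1$. So Corollary 2 contains both the main theorem of [2] and Jónsson's theorem. It also excludes finite-variable universal axiomatisations with reuse of variables, finite-variable $\forall\exists$ axiomatisations, and so on through the alternation hierarchy. A bound on alternation alone cannot be excluded, since RRA is a variety.

We do not settle the finite-variable problem when alternation is unbounded. Also, our algebras are infinite, unlike those of [2].

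### The game

Write $M\equiv^k_r M'$ if Duplicator can play forever in the following pebble game on algebras $M,M'$. A position consists of a $k$-tuple from each algebra, initially all zeros. In each round Spoiler replaces an entry of one tuple, and Duplicator replaces the corresponding entry of the other. The two tuples must always satisfy the same equations. Spoiler may change sides at most $r-1$ times.

If $M\equiv^k_rM'$, the algebras agree on $L^k_r$. Otherwise Spoiler wins in the usual way, by following a branch of a distinguishing sentence down to a literal.

### Outline

Section 2 constructs a sparse hypergraph. Section 3 reduces the theorem to a game on simpler algebras, in which a copy of the hypergraph obstructs representability. Sections 4 and 5 build imitations of such a copy. An imitation causes no obstruction, but it withstands any number of moves made on the true copy. Section 6 arranges that Duplicator has a fresh true copy or a fresh imitation whenever Spoiler changes sides.

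Section 3 is a variant of the rainbow construction of Hirsch and Hodkinson [5, 6], which is also used in [2]. We further use Erdős's deletion method, the familiar device of unravelling a pebble game into a tree, and a form of Boolean product.

Fix $k,n,r$. Increasing $r$ if necessary, assume $r\ge n\ge4$. Put $\ell=6k$. Implied constants depend only on $k$ and $r$.

## 2. A hypergraph

Let $m$ be a sufficiently large tenth power. Partition a set $V$ of $m$ *vertices* into *cells* of size $m^{0.1}$, and write $[v]$ for the cell of $v$.

Let $E$ be a set of three-element subsets of $V$, called *edges*. Two distinct vertices are *adjacent* if some edge contains both. Two distinct cells are *adjacent* if some edge meets both. A set of vertices is *closed* if it includes every edge of which it contains two vertices. Write $\operatorname{cl}(S)$ for the least closed superset of $S$.

A *colour of role $v$* is a tuple $(v;c_1,\dots,c_r)$ in which each entry $c_d$ is of one of three *kinds*:

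- *void*;
- a *cell* other than $[v]$;
- a *bag*, meaning a subset of $V$ that contains $v$ and has size at most $m^{0.92}$.

There are finitely many colours. Two colours are *compatible* if, for every $d$, their $d$th entries are both void, or are non-adjacent (possibly equal) cells, or are different bags.

**Lemma 3.** *The set $E$ can be chosen with the following properties.*

- **(H1)** *Each edge meets three distinct cells, and no two edges meet the same two cells.*
- **(H2)** *Each vertex is adjacent to at most $2\log^2m$ vertices.*
- **(H3)** *If $|S|\le m^{0.91}$, then $|\operatorname{cl}(S)|\le4|S|$.*
- **(H4)** *If each vertex $v$ is given a colour of role $v$, then the three colours on some edge are pairwise compatible.*

*Proof.* Select each triple independently with probability $\rho=m^{-2}\log^2m$. We show that five statements hold with probability $1-o(1)$.

(1) Property (H2) holds, by Chernoff's bound.

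(2) Fewer than $m$ triples take part in violations of (H1), since their expected number is $O(m^{0.2}\log^4m)$.

(3) No set of size $j$, where $1\le j\le4m^{0.91}$, contains $3j/4$ or more selected triples. The probability of failure is at most
$$\sum_j(em/j)^j(j^2\rho)^{3j/4}=\sum_j\bigl(e(j/m)^{1/2}\log^{3/2}m\bigr)^j=o(1).$$
This gives (H3). Otherwise, forming the closure one vertex at a time would produce $4|S|$ vertices spanning at least $3|S|$ triples.

(4) No nine cells are pairwise adjacent. Nine such cells would require twelve selected triples, each meeting at least two of them. The probability of this is $O\bigl(m^{8.1}(m^{1.2}\rho)^{12}\bigr)=o(1)$.

(5) For every assignment of colours as in (H4), at least $m$ selected triples have pairwise compatible colours.

To prove (5), note that compatibility depends on an assignment only through its kinds, its cell entries, and the equalities between its $d$th bags for each $d$. There are at most $(3m)^{rm}$ such patterns. Fix one.

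At least $m/3^r$ vertices have the same sequence of kinds. By averaging over sets $\mathcal I$ of cells, there are $\mathcal I$ and a set $U$ of at least $m/(3^r2^{r+1})$ of these vertices such that, for $v\in U$, the cell $[v]$ belongs to $\mathcal I$ and no cell entry of the colour of $v$ does.

Expose all triples not contained in $U$. This determines adjacency between cells outside $\mathcal I$. Unless (4) fails, no nine of those cells are pairwise adjacent. By Ramsey's theorem there is then a constant $R$ such that any $R$ vertices of $U$ include three whose $d$th entries are pairwise non-adjacent for every $d$ of cell kind. Double counting gives $\Omega(m^3)$ such triples in $U$.

A given bag is the $d$th entry of at most $m^{0.92}$ vertices. So only $O(m^{2.92})$ triples contain two vertices with the same $d$th bag for some $d$. Thus $\Omega(m^3)$ unexposed triples have pairwise compatible colours. The probability that fewer than $m$ of them are selected is $\exp(-\Omega(m\log^2m))$. A union bound over patterns proves (5).

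Finally, delete the triples in (2). Deletion preserves (H2), (H3) and compatibility, so (H4) follows from (5). ∎

Fix such an $E$, and order each edge cyclically. For colours $c,c'$, write $c\to c'$ if they are compatible and the role of $c'$ immediately follows the role of $c$ in some edge. By (H1), this relation is asymmetric.

## 3. From frames to relation algebras

A *frame* $F$ consists of disjoint nonempty sets $P$ of *points* and $K$ of *keys*, a symmetric ternary relation $T$ on $P$, and relations $R_v\subseteq K\times P$ for $v\in V$. We require that for all $p$ and $v$, some key $\kappa$ satisfies $R_v(\kappa,p)$.

Let $\operatorname{Cm}F$ be the Boolean algebra of subsets of $P\cup K$, with the constant $P$, the image operations $R_v[\cdot]$ and $R_v^{-1}[\cdot]$, and the operation
$$a\circ b=\{s:\exists p\in a\ \exists q\in b\ \ T(p,q,s)\}.$$
A *frame algebra over $F$* is a subalgebra of $\operatorname{Cm}F$.

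A frame is **good** if there are a key $\kappa^*$ and colours $\chi(v,p)$ of role $v$, defined whenever $R_v(\kappa^*,p)$, such that
$$\chi(u,p)\to\chi(v,q)\to\chi(w,s)\to\chi(u,p)\quad\text{implies}\quad T(p,q,s).$$

A frame algebra is **bad** if it has elements $Q_v\subseteq P$, for $v\in V$, such that
$$R_v^{-1}[Q_v]=K\ \text{ for all }v,\qquad (Q_u\circ Q_v)\cap Q_w=\emptyset\ \text{ for all }\{u,v,w\}\in E.$$

**Proposition 4.** *To each frame algebra $M$ one can assign $\mathfrak R(M)\in\mathrm{RA}_n$ so that:*

1. *if $M\equiv^\ell_rM'$, then $\mathfrak R(M)\equiv^k_r\mathfrak R(M')$;*
2. *if $M$ is bad, then $\mathfrak R(M)$ is not representable;*
3. *if $M$ is over a good frame, then $\mathfrak R(M)$ is representable.*

### Construction

There are three sorts $A,B,C$, each with a self-converse identity atom. The other atoms have a source sort and a target sort, as follows.

| Source and target | Atoms |
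|---|---|
| $A,A$ and $B,B$ | one self-converse diversity atom for each |
| $A,B$ | the keys $\kappa\in K$, and $\mathsf w$ |
| $A,C$ | *green* atoms $\mathsf g_p$ ($p\in P$), and a *blank* atom |
| $B,C$ | *yellow* atoms $\mathsf y_i$ ($i\in V\cup\{*\}$), and a *blank* atom |
| $C,C$ | self-converse atoms *white*, *black* and $\mathsf n$; atoms $\mathsf o$, $\mathsf r_c$, and $\mathsf t_p$ ($p\in P$) |

Here $c$ ranges over the colours and one extra symbol $*$, which has role $*$ and takes no part in $\to$. For each atom not declared self-converse, add a new atom as its converse. The atoms $\mathsf n,\mathsf o,\mathsf r_c,\mathsf t_p$ and their converses are *red*.

A *network* is a set of sorted nodes with a labelling $N$ of ordered pairs by atoms of the appropriate sorts. We require that $N(y,x)=N(x,y)^\smile$, and that $N(x,y)$ is an identity atom exactly when $x=y$. We also impose the following rules, for $a$ of sort $A$, $b$ of sort $B$, and distinct $z,z',z''$ of sort $C$.

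- **(N1)** If $N(a,z)=\mathsf g_p$ and $N(b,z)=\mathsf y_i$, then:
  - for $i=*$, the label $N(a,b)$ is a key;
  - for $i\in V$, it is $\mathsf w$ or a key $\kappa$ with $R_i(\kappa,p)$.
- **(N2)** If $N(a,z)=\mathsf g_p$ and $N(a,z')$ is green, then $N(z,z')$ is not white. If it is $\mathsf t_q$, then $q=p$.
- **(N3)** If $N(b,z)=\mathsf y_i$ and $N(b,z')=\mathsf y_j$, then $N(z,z')$ is not black. If it is $\mathsf r_c$, then $c$ has role $j$. If it is $\mathsf o$, then $i=j=*$.
- **(N4)** If all labels between $z,z',z''$ are red, then:
  - if $N(z,z')=\mathsf o$, then $N(z',z'')$ is some $\mathsf r_c$;
  - if $N(z,z')=\mathsf r_c$, $N(z,z'')=\mathsf r_{c'}$ and $c\to c'$, then $N(z',z'')$ is some $\mathsf t_p$;
  - if $N(z,z')=\mathsf t_p$, $N(z',z'')=\mathsf t_q$ and $N(z'',z)=\mathsf t_s$, then $T(p,q,s)$.

Let $\mathfrak C(F)$ be the algebra of all sets of atoms, with the evident identity and converse. The composition $\alpha;\beta$ consists of all labels $N(x,z)$ in networks with $N(x,y)\in\alpha$ and $N(y,z)\in\beta$, where $x,y,z$ need not be distinct.

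Six families of atoms are indexed by $P$ or $K$: the $\mathsf g_p$, the $\mathsf t_p$, the keys, and the converses of each. Only finitely many atoms remain, and they do not depend on $F$. A set of atoms is therefore specified by six index sets and a set of remaining atoms. Let $\mathfrak R(M)$ consist of those sets whose six index sets belong to $M$. We write $\mathsf g[Q]=\{\mathsf g_p:p\in Q\}$, and similarly $\mathsf t[Q]$.

### Proof of Proposition 4

**Closure, and part 1.** Fix the three labels of a triangle apart from their indices in $P\cup K$. The network rules then either always fail, always hold, or impose just one condition. That condition is an equality of two indices, an instance of some $R_v$, or an instance of $T$.

Hence composition is computed from index sets by frame-algebra operations and emptiness tests, in a way that does not depend on $F$. So $\mathfrak R(M)$ is a subalgebra of $\mathfrak C(F)$, and any isomorphism between frame algebras induces one between their images under $\mathfrak R$.

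Duplicator simulates a move by six moves on index sets, all on the same side, and copies the set of remaining atoms. Applying the last observation to the subalgebras generated by the two $\ell$-tuples proves part 1.

**Part 2.** Suppose that $\mathfrak R(M)$ is represented, and identify its elements with binary relations. Choose $(h',h)\in\mathsf o$. By the definition of composition there are $a,b$ with
$$(a,h'),(a,h)\in\mathsf g[P],\qquad(b,h'),(b,h)\in\mathsf y_*.$$
By (N1), $(a,b)\in K$. Badness gives $K\le\mathsf g[Q_v];\mathsf y_v^\smile$. So for each $v$ there is $z_v$ with $(a,z_v)\in\mathsf g[Q_v]$ and $(b,z_v)\in\mathsf y_v$.

The elements $h',h,z_v$ ($v\in V$) are distinct. By (N2) and (N3), all pairs of them are red. By (N4), $(h,z_v)$ belongs to the finite join of the atoms $\mathsf r_c$, and hence to a single $\mathsf r_{c^v}$. By (N3), $c^v$ has role $v$.

By (H4), some edge $\{u,v,w\}$ has $c^u\to c^v\to c^w\to c^u$. Rules (N4) and (N2) now give
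$$(z_u,z_v)\in\mathsf t[Q_u],\qquad(z_v,z_w)\in\mathsf t[Q_v],\qquad(z_w,z_u)\in\mathsf t[Q_w].$$
But badness and (N4) give $(\mathsf t[Q_u];\mathsf t[Q_v])\cdot\mathsf t[Q_w]^\smile=0$, a contradiction.

**Part 3.** Let $\kappa^*,\chi$ witness that $F$ is good. In a network, let $C(a,b)$ be the set of nodes $z$ for which $N(a,z)$ is green and $N(b,z)$ is yellow. Write these two labels as $\mathsf g_{p_z}$ and $\mathsf y_{i_z}$.

Suppose that $h',h\in C(a,b)$ and $N(h',h)=\mathsf o$. Let $\psi$ give each other node $z\in C(a,b)$ a colour of role $i_z$, or the symbol $*$ if $i_z=*$. Call $C(a,b)$ *standard for $\psi$* if, for these other nodes,

- $N(h,z)=\mathsf r_{\psi(z)}$;
- $N(z,z')=\mathsf t_{p_z}$ whenever $\psi(z)\to\psi(z')$;
- all remaining pairs of distinct nodes in $C(a,b)$, apart from converses of those specified, have label $\mathsf n$.

Call a network *regular* if, whenever $C(a,b)$ contains a pair labelled $\mathsf o$, we have $N(a,b)=\kappa^*$ and $C(a,b)$ is standard for $\psi(z)=\chi(i_z,p_z)$. Here $\chi(*,p)=*$.

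*Extension claim.* Let $N$ be regular, let $D$ be a set of at most two of its nodes, and let $x$ be a new node. Every network on $D\cup\{x\}$ agreeing with $N$ on $D$ has a common regular extension with $N$, with no further nodes.

Call the labels on $D\cup\{x\}$ *prescribed*. Give the blank label to every new unprescribed pair of sorts $A,C$ or $B,C$. Labels within sort $A$ or sort $B$ are forced.

First suppose that $x$ has sort $A$ or $B$. Every new instance of (N2) or (N3) lies in $D\cup\{x\}$. For each pair $(a,b)$ involving $x$, we have $C(a,b)\subseteq D$. If $N(a,b)$ is prescribed, then (N1) holds for this pair and $|C(a,b)|\le1$. Otherwise choose its label as follows.

- If no member of $C(a,b)$ has $i_z=*$, use $\mathsf w$.
- If $C(a,b)$ is nonempty and all its members have $i_z=*$, use $\kappa^*$.
- Otherwise exactly one member $z$ has $i_z\in V$. Use a key $\kappa$ with $R_{i_z}(\kappa,p_z)$.

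This satisfies (N1). By (N3), a pair labelled $\mathsf o$ can occur in $C(a,b)$ only in the second case, so regularity holds.

Now suppose that $x$ has sort $C$. If no prescribed label into $x$ is yellow, label the remaining pairs black. Otherwise, if none is green, label them white. In these cases no set $C(a,b)$ changes, and no rule is violated.

In the remaining case $D=\{a,b\}$ and $x$ joins $C(a,b)$, and no other such set. For $z$ of sort $C$ outside $C(a,b)$, label $(x,z)$ white if $N(a,z)$ is blank, and black otherwise. Within $C(a,b)$, use the standard labels if there is a pair labelled $\mathsf o$, and use $\mathsf n$ otherwise.

Rules (N1)–(N3) hold by construction, and every new red triangle lies in $C(a,b)$. If that set has no pair labelled $\mathsf o$, such a triangle has two sides labelled $\mathsf n$, and no clause of (N4) applies. If it has one, the standard labelling satisfies the first two clauses. The third follows from goodness, because (N1) gives $R_{i_z}(\kappa^*,p_z)$ whenever $i_z\in V$. This proves the claim.

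Unions of chains of regular networks are regular. Iterating the claim transfinitely gives a network $N$ in which every atom occurs and in which, for atoms $\alpha,\beta$ with $N(x,z)\le\alpha;\beta$, some $y$ has $N(x,y)=\alpha$ and $N(y,z)=\beta$. The map $\alpha\mapsto\{(x,y):N(x,y)\in\alpha\}$ represents $\mathfrak C(F)$, and hence $\mathfrak R(M)$.

**Membership in $\mathrm{RA}_n$.** Let $F$ be any frame. Call a network *calm* if each $C(a,b)$ containing a pair labelled $\mathsf o$ is standard for some $\psi$ whose values have no instance of $\to$ between them. Subnetworks of calm networks are calm.

The proof of the extension claim works for calm networks with fewer than $n$ nodes, with any key in place of $\kappa^*$. When the new node needs a colour, choose one of the required role whose sequence of kinds is not yet in use. This is possible because $3^r\ge n$.

Thus the matrices $(N(x_i,x_j))_{i,j<n}$ from calm networks realise every atom. Moreover, any entry of the tuple $(x_i)$ can be replaced to witness a given composition over two other entries. These are the conditions for an $n$-dimensional relational basis. The extension property on four nodes gives associativity of $\mathfrak C(F)$, and the other relation algebra axioms follow directly from the definition by networks. So $\mathfrak R(M)\in\mathrm{RA}_n$. ∎

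It remains to find a bad frame algebra that is $\equiv^\ell_r$ to an algebra over a good frame.

## 4. Trees of partitions

A partition of $V$ is *tidy* if the union of its singleton classes is closed and one can choose a *home* $h_0(S)\in S$ in each class $S$ so that two homes are adjacent only when both classes are singletons.

Fix such homes for each tidy partition. Also fix $h_1(S)\in S$, with $h_1(S)\ne h_0(S)$ when $|S|>1$.

**Lemma 5.** *A partition with at most $s$ singletons and at most $c$ other classes has a tidy refinement with at most $c$ non-singleton classes and at most $(20\log^2m)^{c+1}(s+c)$ singletons, provided this last number is at most $m^{0.91}$.*

*Proof.* Let $W$ be the closure of the union of the singletons. While some class $S$ satisfies
$$0<|S\setminus W|\le2(|W|+c)\log^2m,$$
replace $W$ by $\operatorname{cl}(W\cup S)$. This happens at most $c$ times, and (H3) gives the stated bound on $|W|$.

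Split the final $W$ into singletons. Each nonempty $S\setminus W$ is now large enough, by (H2), for us to choose a home in it that is adjacent neither to $W$ nor to an earlier home. ∎

Let $\Pi$ be tidy and let $\bar S$ be a list of $2^r\ell$ subsets of $V$. Split off the homes of $\Pi$ as singletons, cut all classes along the sets in $\bar S$, and apply Lemma 5. Call the result $\Pi[\bar S]$.

We apply this operation at most $r$ times in succession, starting from $\{V\}$. All the resulting partitions have $O(1)$ non-singleton classes and $(\log m)^{O(1)}$ singletons. So for large $m$, Lemma 5 always applies.

A *piece* is a rooted tree whose nodes $t$ are labelled by partitions $\Pi_t$. We use three kinds.

- The *initial piece* has one node, labelled $\{V\}$.
- A *discrete piece* has one node, labelled by the partition into singletons.
- The *full piece over $\Pi$* has root labelled $\Pi[\emptyset,\dots,\emptyset]$. Each of its nodes has one child labelled $\Pi[\bar S]$ for every list $\bar S$. The same $\Pi$ is used throughout the piece.

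A discrete piece will be a true copy of the hypergraph, and a full piece will be an imitation.

An *itinerary* $x$ in a piece chooses a class $x(t)\in\Pi_t$ at every node, so that the classes at neighbouring nodes intersect. To *follow* a vertex $u$ is to choose the class containing $u$. Write $\hat u$ for the itinerary that follows $u$ everywhere. Three itineraries are *blocked at $t$* if their classes at $t$ are three singletons forming an edge.

In the full piece over $\Pi$, all classes of a given itinerary lie in one class of $\Pi$. Every home $u$ of $\Pi$ is *permanent*, meaning that $\{u\}$ is a class at every node. For permanent $u$, the only itinerary that ever takes the value $\{u\}$ is $\hat u$.

**Lemma 6.** *Let $t$ be a node of a full piece and let $S,S'\in\Pi_t$. There are itineraries $y,z$ with $y(t)=S$ and $z(t)=S'$ such that, for every $x$, if $(x,y,z)$ is blocked anywhere then it is blocked at $t$. If either class is not a singleton, we may take $y=\widehat{h_0(S)}$ and $z=\widehat{h_0(S')}$.*

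*Proof.* If the two homes are not adjacent, follow them everywhere. Then $(x,y,z)$ is never blocked.

Otherwise $S=\{u\}$ and $S'=\{v\}$, and there is a unique edge $\{u,v,w\}$. Let $I$ be the connected component of $t$ in the set of nodes where both $\{u\}$ and $\{v\}$ are classes. On $I$, let $y,z$ follow $u,v$.

Each component of the complement of $I$ has a unique node $t'$ neighbouring $I$. On that component, let $y,z$ follow the homes of the $\Pi_{t'}$-classes of $u,v$. These homes are not adjacent, so $(x,y,z)$ can be blocked only within $I$.

By tidiness, $\{w\}$ is a class throughout $I$. If $x$ takes this value at one node of $I$, it does so throughout $I$, and in particular at $t$. ∎

For a node $t$ of a full piece, put
$$B_t=\operatorname{cl}\{v:\text{the }\Pi_t\text{-class of }v\text{ contains no other vertex of }[v]\}.$$
There are $m^{0.9}$ cells, so (H3) gives $|B_t|=O(m^{0.9})\le m^{0.92}$. The set $B_t$ includes every singleton class of $\Pi_t$.

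A *$v$-interval* is a connected component of $\{t:v\in B_t\}$. Its *top* is its node nearest the root. An itinerary $x$ is *$v$-safe* if

- some cell, called its *witness*, meets every $x(t)$; and
- the nodes $t$ with $x(t)=\{v\}$, if any, all lie in one $v$-interval.

The itinerary $\hat u$ is $v$-safe whenever $u\ne v$, and also whenever $u$ is permanent.

**Lemma 7.** *For every $v$, every node $t$ of a full piece, and every $S\in\Pi_t$, some $v$-safe itinerary takes the value $S$ at $t$. If $|S|>1$, one of $\widehat{h_0(S)},\widehat{h_1(S)}$ will do.*

*Proof.* Only the case $S=\{v\}$ needs an argument. Follow $v$ on the $v$-interval $I$ containing $t$. At a node $t'\notin I$ neighbouring $I$, we have $v\notin B_{t'}$. So the class of $v$ there contains another vertex of $[v]$. Follow that vertex on the component of $t'$ in the complement of $I$. ∎

## 5. Assembling pieces into frames

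A *scheme* is a rooted tree of pieces, of height at most $r$, whose root, at depth $0$, is the initial piece. Every other piece $\beta$ is *attached* at a node $t_\beta$ of its parent piece, and is either discrete or full over $\Pi_{t_\beta}$. Discrete pieces have no children. A *subscheme* contains the root and is closed under taking parents. It is *finite* if it has finitely many pieces. We use $+$ for attaching pieces.

### The frame of a scheme

Let $\tau$ be a scheme. The points of $F(\tau)$ are the triples $p=(\gamma,x,\epsilon)$, where $\gamma$ is a piece of some depth $d$, $x$ is an itinerary in $\gamma$, and $\epsilon\in\{0,1\}^d$. The point $p$ is *inside* $\gamma$ and all its ancestors, and *outside* every other piece.

The point has a coordinate $p_\alpha$ in every piece $\alpha$, which is an itinerary there. Put $p_\gamma=x$ and work outwards from $\gamma$. For a piece $\beta$ of depth $i$ with parent $\alpha$, use the following rules, with homes taken in $\Pi_{t_\beta}$.

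- If $p$ is inside $\beta$, put $p_\alpha=\widehat{h_{\epsilon_i}(S)}$, where $S\in\Pi_{t_\beta}$ includes the classes of $p_\beta$.
- If $p$ is outside $\beta$, put $p_\beta=\widehat{h_0(S)}$, where $S=p_\alpha(t_\beta)$.

In both cases, every class of $p_\beta$ is included in $p_\alpha(t_\beta)$.

Three points are *blocked in $\alpha$* if their $\alpha$-coordinates are blocked at some node. Let $T$ consist of the triples that are blocked in no piece.

The keys are all sets of full pieces of $\tau$. Let $R_v(\kappa,p)$ hold if $p_\gamma$ is $v$-safe for every $\gamma\in\kappa$. The empty key is related to every point, so $F(\tau)$ is a frame.

**Lemma 8.** *If three points are blocked in $\beta$ and two of them are outside $\beta$, then they are blocked in the parent of $\beta$.*

*Proof.* In $\beta$, the two outside points follow homes of $\Pi_{t_\beta}$. These homes are adjacent, so their classes in $\Pi_{t_\beta}$ are singletons. By tidiness the third vertex of the edge also forms a singleton class of $\Pi_{t_\beta}$. The inclusion noted above shows that the three points are blocked at $t_\beta$. ∎

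**Lemma 9.** *If $\tau$ has no discrete piece, then $F(\tau)$ is good.*

*Proof.* Let $\kappa^*$ be the set of all full pieces. Suppose that $R_v(\kappa^*,p)$. The $d$th entry of $\chi(v,p)$ is void if $p$ is inside no piece of depth $d$. Otherwise let $\alpha$ be that piece, and choose a witness cell $C$ for the $v$-safe itinerary $p_\alpha$. The entry is

- the cell $C$, if $C\ne[v]$;
- the bag $B_s$, if $C=[v]$ and $p_\alpha$ takes the value $\{v\}$ in the $v$-interval with top $s$;
- the bag $\{v\}$, otherwise.

Suppose that the colours $\chi(v_i,p^i)$, for $i=1,2,3$, form a $\to$-cycle. Then the $v_i$ are pairwise adjacent and the colours are pairwise compatible. Assume for a contradiction that the points are blocked, and choose a blocking piece $\alpha$ of least depth $d$. Say $p^i_\alpha(t)=\{u_i\}$, where $\{u_1,u_2,u_3\}\in E$.

The initial piece blocks nothing, so $\alpha$ is full. By Lemma 8 at least two of the points, say $p^1,p^2$, are inside $\alpha$. Their witness cells are $[u_1]$ and $[u_2]$, which are adjacent. By compatibility their $d$th entries cannot be cells, so all three $d$th entries are bags.

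Hence $[u_i]=[v_i]$ for every $p^i$ inside $\alpha$. Since the $u_i$ are pairwise adjacent, and so are the $v_i$, (H1) gives $u_i=v_i$ for these $i$.

Let $t_i$ be the top of the $u_i$-interval containing $t$. All three tops lie on the path from the root to $t$. The deepest of them occurs at least twice. Otherwise its parent $s$ would have exactly two of the $u_i$ in the closed set $B_s$.

If $p^3$ is outside $\alpha$, then $u_3$ is permanent and $t_3$ is the root, so $t_1=t_2$. In every case, then, two points inside $\alpha$ have the same top. Their colours have the same $d$th bag, contradicting compatibility. ∎

### Two morphisms

A *morphism* $f:F'\to F$ is a surjection taking points to points and keys to keys that preserves $T$ and all $R_v$, and has the following lifting property. Given a tuple in one of these relations of $F$ and a lift of one entry, the other entries have lifts completing a tuple in the same relation of $F'$. Taking preimages under a morphism embeds $\operatorname{Cm}F$ in $\operatorname{Cm}F'$.

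Let $\sigma$ be a subscheme of $\tau$. *Pruning* sends $p=(\gamma,x,\epsilon)$ to $(\alpha,p_\alpha,\epsilon')$, where $\alpha$ is the deepest piece of $\sigma$ that $p$ is inside, and $\epsilon'$ is the initial segment of $\epsilon$ of the appropriate length. It sends a key $\kappa$ to $\kappa\cap\sigma$.

**Lemma 10.** *Pruning is a morphism $F(\tau)\to F(\sigma)$.*

*Proof.* It preserves all coordinates in $\sigma$, so it preserves the relations. Lift each required point or key to itself. For $T$, two of the three lifted points are outside every removed piece. By repeated use of Lemma 8, a block in a removed piece would give a block in $\sigma$. For $R_v$, the coordinates of a point of $F(\sigma)$ in removed full pieces follow permanent vertices, and so are $v$-safe. ∎

Next, let $\lambda$ be a discrete piece and $\gamma$ a full piece, of depth $d<r$, attached to a scheme $\sigma$ at the same node. Let $\lambda_t$ be a discrete piece attached at a node $t$ of $\gamma$. Define the *collapse*
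$$f:F(\sigma+\gamma+\lambda_t)\longrightarrow F(\sigma+\lambda)$$
as follows. It fixes the points of $F(\sigma)$. It sends a point $p$ inside $\gamma$, with bit string $\epsilon$, to $(\lambda,p_{\lambda_t},(\epsilon_1,\dots,\epsilon_d))$. It sends a key $\kappa$ to $\kappa\setminus\{\gamma\}$.

**Lemma 11.** *The collapse is a morphism.*

*Proof.* It preserves coordinates in $\sigma$, and $(fp)_\lambda=p_{\lambda_t}$ for every point $p$. So it preserves the relations.

Let $q$ be a point of $F(\sigma+\lambda)$, with $q_\lambda=\hat u$, and let $S$ be the $\Pi_t$-class of $u$. The following lifts are available.

- If $|S|>1$, then $q=(\lambda,\hat u,\epsilon)$ for some $\epsilon$. For $i=0,1$, the lift $(\lambda_t,\hat u,\epsilon i)$ has $\gamma$-coordinate $\widehat{h_i(S)}$.
- If $|S|=1$, then every itinerary $y$ with $y(t)=S$ is the $\gamma$-coordinate of a lift. For $q=(\lambda,\hat u,\epsilon)$, use $(\gamma,y,\epsilon)$. For $q$ outside $\lambda$, the vertex $u$ is permanent in $\gamma$, so $y=\hat u$ and $q$ itself will do.

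In particular, $f$ is surjective. Given $R_v(f\kappa,q)$, Lemma 7 provides a lift of $q$ whose $\gamma$-coordinate is $v$-safe. Given $R_v(\kappa,fp)$, lift $\kappa$ to itself.

Finally, suppose $T(fp,q,q')$. Choose lifts of $q,q'$ whose $\gamma$-coordinates are given by Lemma 6. The lifted triple is not blocked in $\sigma$ or in $\lambda_t$. If it were blocked in $\gamma$, it would be blocked at $t$, and hence in $\lambda_t$. So it belongs to $T$. ∎

Directly from the definitions, prunings compose, and the collapse commutes with pruning $\sigma$ to any subscheme containing the parent of $\lambda$.

Let $\mathcal A(\tau)$ consist of the preimages, under pruning, of elements of $\operatorname{Cm}F(\sigma)$ for finite subschemes $\sigma$ of $\tau$. This is a directed union of subalgebras, so it is a frame algebra. Prunings and collapses induce embeddings between these algebras. We use the same name for an element and its preimages under pruning.

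### Imitating a discrete piece

Keep the notation of Lemma 11. The *slices* of $a\in\mathcal A(\sigma+\lambda)$ are the sets
$$a_\epsilon=\{v:(\lambda,\hat v,\epsilon)\in a\},\qquad\epsilon\in\{0,1\}^d.$$
A node $t$ of $\gamma$ *fits* $a$ if every slice is a union of $\Pi_t$-classes. In that case define $a^t\in\mathcal A(\sigma+\gamma)$ to agree with $a$ on the points of $F(\sigma)$, and put
$$(\gamma,x,\epsilon)\in a^t\iff x(t)\subseteq a_\epsilon,\qquad\kappa\in a^t\iff\kappa\setminus\{\gamma\}\in a.$$

**Lemma 12.** *Suppose that $t$ fits every entry of an $\ell$-tuple $\bar a$.*

1. *The tuples $\bar a$ and $\bar a^t$ have the same preimage in $F(\sigma+\gamma+\lambda_t)$. In particular, they satisfy the same equations.*
2. *If one entry of $\bar a$ is replaced, some child $t'$ of $t$ fits the new tuple, and $a^{t'}=a^t$ for every unchanged entry $a$.*
3. *If $a\in\mathcal A(\sigma)$, then every node $s$ of $\gamma$ fits $a$, and $a^s=a$.*

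*Proof.* For (1), a point $p$ inside $\gamma$ has $p_{\lambda_t}=\hat v$ for some $v\in p_\gamma(t)$. A slice contains $v$ exactly when it includes $p_\gamma(t)$. The claim is immediate for other points and for keys.

For (2), the new tuple has at most $2^r\ell$ slices, so a suitable child exists by the definition of a full piece. For every itinerary $x$, the classes $x(t)$ and $x(t')$ intersect. They therefore lie on the same side of each unchanged slice.

For (3), the pruning of $(\lambda,\hat v,\epsilon)$ or $(\gamma,x,\epsilon)$ to $\sigma$ depends, in the same way, only on $\epsilon$ and on the class of $\Pi_{t_\gamma}$ containing $v$ or the classes of $x$. ∎

Lemma 12 lets Duplicator answer any number of moves on a discrete piece. We now provide for changes of side.

## 6. Duplicator's strategy

A scheme is *rich* if it has finitely many discrete pieces and, at each node of each non-discrete piece of depth less than $r$, countably infinitely many full pieces are attached.

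A *branch* of a rich scheme is a full piece together with all its descendants, provided none of them is discrete. All branches attached at a given node are isomorphic.

A *step* is a morphism between the frames of rich schemes, of one of two forms:

- a pruning $F(\sigma+\lambda)\to F(\sigma)$, where $\lambda$ is discrete;
- a map $F(\sigma+\Gamma+\lambda_t)\to F(\sigma+\lambda)$, where $\lambda$ is discrete of depth less than $r$, $\Gamma$ is a branch attached at the same node as $\lambda$, and $t$ is a node of its top piece $\gamma$. This map prunes $\Gamma$ to $\gamma$ and then collapses.

For a rich scheme $\tau$, form a tree of *sites*, each carrying a rich scheme. The root carries $\tau$. For every step $F(\sigma')\to F(\sigma)$, each site carrying $\sigma$ has countably infinitely many children that carry $\sigma'$ and are associated with that step.

Let $F^*(\tau)$ be the disjoint union of the frames at all sites. Let $\mathcal X(\tau)$ consist of its subsets such that

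- the part at each site lies in $\mathcal A(\sigma)$, where $\sigma$ is the scheme carried there; and
- at all but finitely many non-root sites, that part is the preimage of the part at the parent site.

Operations are computed separately at each site, and steps are morphisms. So $\mathcal X(\tau)$ is a frame algebra over $F^*(\tau)$.

Taking preimages along all steps embeds $\mathcal A(\tau)$ in $\mathcal X(\tau)$. Call the resulting elements *uniform*. For a tuple $\bar a$ in $\mathcal A(\tau)$, write $[\tau,\bar a]$ for $\mathcal X(\tau)$ with the corresponding uniform tuple distinguished.

Let $f:F(\tau')\to F(\tau)$ be a step. Detaching one of the infinitely many corresponding children of the root, with its descendants, gives an isomorphism
$$[\tau,\bar a]\cong[\tau,\bar a]\times[\tau',f^{-1}\bar a].\tag{$*$}$$
Any element of $\mathcal X(\tau)$ becomes uniform in every factor after finitely many such splittings. To see this, work outwards from the root and detach each site on a path to one of the element's finitely many exceptional sites.

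Let $\tau_0$ be the rich scheme with no discrete pieces. Let $\lambda_0$ be a discrete piece attached to its initial piece.

**Proposition 13.** $\mathcal X(\tau_0+\lambda_0)\equiv^\ell_r\mathcal X(\tau_0)$.

*Proof.* Call these the left and right algebras. Duplicator maintains a decomposition of the position as a finite direct product of pairs. Each pair has one of the following types, up to isomorphism.

| Type | Left | Right | Condition |
|---|---|---|---|
| I | an algebra with a tuple | the same | none |
| R | $[\tau+\lambda,\bar a]$ | $[\tau,\bar a]$ | $\bar a$ lies in $\mathcal A(\tau)$ |
| L | $[\sigma+\lambda,\bar a]$ | $[\sigma+\lambda,\bar a]\times[\sigma+\Gamma,\bar a^t]$ | $t$ fits $\bar a$ |

Here $\tau,\sigma$ are rich and $\lambda$ is discrete. In type L, the branch $\Gamma$ is attached at the same node as $\lambda$, and $t$ is a node of its top piece. The *depth* of a pair of type R or L is the depth of $\lambda$.

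In each type, the left and right tuples satisfy the same equations, by Lemmas 10 and 12(1). An equation holds of a tuple in a product exactly when it holds in every factor. So maintaining the decomposition suffices. The starting position is a single pair of type R and depth $1$.

Duplicator answers each move separately in each pair. In type I she copies Spoiler. The other cases are as follows.

*A move on the right, in type R.* Use $(*)$ to split the right algebra until Spoiler's element is uniform in every factor. Each step from $\tau'$ to $\tau$ also gives a step from $\tau'+\lambda$ to $\tau+\lambda$, and these steps commute with pruning $\lambda$. So the same splittings can be made on the left.

This produces finitely many pairs of type R and of the same depth. In each one, Duplicator plays the uniform element given by the preimage of Spoiler's element under pruning $\lambda$.

*A move on the left, in type L.* Duplicator copies Spoiler's element into the first right factor. Split the two copies of $[\sigma+\lambda,\bar a]$ in the same way, until the element is uniform in every factor. The detached factors form pairs of type I.

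In the root factor, one entry of $\bar a$ has been replaced, say by $a'$. Choose $t'$ by Lemma 12(2). Duplicator plays the uniform element $(a')^{t'}$ in $\mathcal X(\sigma+\Gamma)$. The unchanged entries satisfy $a^t=a^{t'}$, so the remaining pair again has type L and the same depth.

*Converting R to L, before a move on the left.* The tuple $\bar a$ comes from a finite subscheme of $\tau$, which we may take to contain the parent of $\lambda$. Choose a branch $\Gamma$ attached at the same node as $\lambda$ and disjoint from this subscheme. Write $\tau=\sigma+\Gamma$.

There are infinitely many such branches, so some isomorphism between $\tau$ and $\sigma$ fixes the finite subscheme. Hence $[\tau+\lambda,\bar a]\cong[\sigma+\lambda,\bar a]$. By $(*)$ and Lemma 12(3),
$$[\tau,\bar a]\cong[\tau+\lambda,\bar a]\times[\tau,\bar a]\cong[\sigma+\lambda,\bar a]\times[\sigma+\Gamma,\bar a^t]$$
for any node $t$ of the top piece of $\Gamma$. The pair therefore has type L, with the same depth.

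*Converting L to R, before a move on the right.* Suppose that the depth is less than $r$. Apply $(*)$ on the left, using the second form of step. By Lemma 12(1),
$$[\sigma+\lambda,\bar a]\cong[\sigma+\lambda,\bar a]\times[\sigma+\Gamma+\lambda_t,\bar a^t].$$
Match these factors with the two factors on the right. The first pair has type I. The second has type R, with depth increased by one.

Only this last conversion increases depth, and it is needed only when Spoiler changes from left to right. That happens at most $r/2$ times. All depths are therefore at most $1+r/2<r$, so every required conversion is available and Duplicator can play forever. ∎

**Proof of Theorem 1.** The frame $F(\tau_0)$ is good by Lemma 9. So is $F^*(\tau_0)$, because a key at the root site is related only to points at that site.

Let $\sigma_0$ consist of the initial piece and $\lambda_0$. Its frame has only the empty key, which is related to every point. The nonempty sets
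$$Q_v=\{p:p_{\lambda_0}=\hat v\}$$
witness that $\operatorname{Cm}F(\sigma_0)$ is bad, since every triple in $Q_u\times Q_v\times Q_w$ is blocked when $\{u,v,w\}\in E$. This algebra embeds in $\mathcal X(\tau_0+\lambda_0)$, and embeddings preserve badness.

Put
$$\mathfrak A=\mathfrak R(\mathcal X(\tau_0)),\qquad\mathfrak B=\mathfrak R(\mathcal X(\tau_0+\lambda_0)).$$
By Proposition 4, $\mathfrak A\in\mathrm{RRA}$ and $\mathfrak B\in\mathrm{RA}_n\setminus\mathrm{RRA}$. By Propositions 13 and 4(1), $\mathfrak A\equiv^k_r\mathfrak B$. So they satisfy the same sentences of $L^k_r$. ∎
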